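# Horseshoes and strange attractors in an open sector at the Takens–Bogdanov bifurcation with O(2) symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady patterns, traveling waves and standing waves compete near a Takens–Bogdanov point with $O(2)$ symmetry. Rucklidge and Knobloch gave numerical evidence, supported by a formal return map, that chaos occurs arbitrarily close to this point when the normal form coefficients satisfy $A>0$ and $0<D/M\le 1/5$. They expected the chaotic region to be exponentially thin. We prove that chaos occurs, and that it occupies an open sector of the parameter plane. Throughout the sector there are hyperbolic horseshoes, whose number of symbols diverges as the codimension-two point is approached. Quadratic homoclinic tangencies become dense in the sector in the same limit, and bring with them strange attractors and infinitely many stable waves. These results hold for arbitrary higher-order terms and extend to $D/M$ slightly above $1/5$. We also locate the first period-doubling of the modulated waves, which approaches the homoclinic line only logarithmically.

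## 1. Introduction

Convection driven against a stabilizing effect, such as a solute gradient or a magnetic field, may begin as a steady flow or as an oscillation. The two kinds of onset meet at a Takens–Bogdanov (TB) point [1]. With periodic boundary conditions and no preferred direction, the problem has $O(2)$ symmetry and its normal form is of fourth order. The same normal form organizes the transition from static to moving patterns in nonreciprocal media [2].

Dangelmayr and Knobloch [3] (DK) classified its steady states (SS), traveling waves (TW), standing waves (SW) and modulated waves (MW). They used averaging, which reduces the dynamics to a plane and so cannot detect chaos. In one of their cases the MW branch ends at an orbit homoclinic to TW, where averaging is not valid.

Rucklidge and Knobloch [4] (RK) studied this case, concentrating on its boundary $D/M=1/5$. They computed period-doubled and chaotic MW. They also obtained a line of period-doubling bifurcations from a leading-order return map, some of whose coefficients were constrained using the computations. They concluded that chaos extends to the TB point when $D/M\le1/5$, and anticipated that it is confined to an exponentially thin region. A subshift is known rigorously at the TB point with $D_3$ symmetry [5], but we know of no proof of chaos in the $O(2)$ case.

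In this paper we supply a proof, and find much more chaos than was anticipated. It fills a sector of fixed opening angle, and it persists beyond the value $D/M=1/5$. The orbits responsible alternate between two kinds of motion. During an *excursion* they make many loops just inside a separatrix, while their angular momentum grows. During a *slide* they follow a branch of saddles, and the angular momentum falls back. The averaged equations describe the excursions but omit the slides. No numerical computation is used.

Section 2 introduces the equations and section 3 states the results. In section 4 we construct the return map, with error estimates, and in section 5 we analyze it. Section 6 relates the results to earlier work.

## 2. Equations

The normal form for the complex amplitude $v$ is [3]

$$\ddot v=\mu v+\nu\dot v+\big[A|v|^2+B|\dot v|^2+C(v\dot{\bar v}+\bar v\dot v)\big]v+D|v|^2\dot v+\cdots. \tag{1}$$

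The dots stand for arbitrary but fixed $C^\infty$ equivariant terms of higher order. We put $M=2C+D$ and $m=M/D$, and take $A>0$, $D<0$, $\nu>0$. The case $D>0$, $\nu<0$ follows by reversing time.

Rescaling $v$ and $t$ gives $A=1$, $D=-1$. We then write the unfolding parameters as $(\epsilon^2\mu,\epsilon^2)$, and scale $v$ by $\epsilon$ and time by $\epsilon^{-1}$. An interval of $\mu$ that is independent of $\epsilon$ is thus a sector with its vertex at the TB point.

In terms of the invariants $u=|v|^2$, $w=\operatorname{Re}(\bar v\dot v)$ and $K=|\dot v|^2$, equation (1) becomes $\ddot v=Pv+Q\dot v$, where

$$P=\mu+u+\epsilon(1-m)w+O(\epsilon^2),\qquad Q=\epsilon(1-u)+O(\epsilon^2) \tag{2}$$

are smooth functions of $(u,w,K)$ and the parameters. The dynamics modulo symmetry is therefore

$$\dot u=2w,\qquad \dot w=K+Pu+Qw,\qquad \dot K=2Pw+2QK. \tag{3}$$

The squared angular momentum $J=uK-w^2$ satisfies $\dot J=2QJ$. Equilibria of (3) with $J>0$ are TW, and periodic orbits with $J>0$ are MW. Unlike polar coordinates, these variables are regular at $J=0$.

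The divergence of (3) is $3Q+\epsilon(1-m)u+O(\epsilon^2)$. On a periodic orbit with $J>0$ the mean of $Q$ vanishes, so the mean of $u$ is $1+O(\epsilon)$. If the period is $T$, the two nontrivial Floquet multipliers satisfy

$$\Lambda_1\Lambda_2=\exp\{-\epsilon\,(m-1+O(\epsilon))\,T\}. \tag{4}$$

For the cubic truncation of (1) the error term is absent, since $B$ contributes only $2\epsilon^2Bw=\epsilon^2B\dot u$ to the divergence. The torus bifurcation from MW, raised as a possibility by RK, therefore cannot occur in that truncation for any $\epsilon>0$ when $m\ne1$.

When $\epsilon=0$, both $J$ and $E=\frac12K-\frac12\mu u-\frac14u^2$ are conserved, and $w^2=2Eu+\mu u^2+\frac12u^3-J$. There is a homoclinic loop when this cubic has a double root $u_s$ and a simple root $u_0<u_s$. With $d=u_s-u_0$ and $\lambda=\sqrt{2d}$, the loop is given by

$$\xi\equiv u_s-u=d\operatorname{sech}^2(\lambda t/2),\qquad w^2=\tfrac12\xi^2(d-\xi),\qquad \mu=-u_s-\tfrac12u_0,\qquad J=\tfrac12u_s^2u_0. \tag{5}$$

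The saddle has eigenvalues $\pm\lambda$. At fixed $\mu$ we have $\partial_Ju_s=-1/(u_sd)$, and the saddle energy $E_s$ satisfies $\partial_JE_s=1/(2u_s)$.

The function $H=E_s(J)-E$ is positive inside the loop. We have $\dot E=\epsilon[(1-m)w^2+(1-u)K]+O(\epsilon^2)$, and on the loop $K-J/u_s=\frac12\xi(u_0+\xi)$. Hence, along the loop,

$$\dot H=\tfrac12\epsilon\big[m\xi^2(d-\xi)-\xi^2+u_0(u_s-1)\xi\big]+O(\epsilon^2).$$

The integrals of $\xi,\xi^2,\xi^3$ are $4d/\lambda$, $8d^2/(3\lambda)$ and $32d^3/(15\lambda)$. The Melnikov function for the change in $H$ is therefore $\epsilon\lambda F$, where

$$F=\tfrac{2}{15}\,d\,(md-5)+u_0(u_s-1). \tag{6}$$

The saddle is a TW to leading order when $u_s=1$. The equations $F=0$, $u_s=1$ give

$$d=\frac5m,\qquad u_0=1-\frac5m,\qquad \mu=\mu_h\equiv-\frac{3m-5}{2m},$$

which is the MW homoclinic bifurcation of DK. We call this the *base loop*. It has $J>0$ for $m>5$ and $J=0$ for $m=5$. Regarding $F$ as a function of $(u_s,\mu)$, we find at the base loop

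$$\partial F/\partial u_s=2+u_0,\qquad \partial F/\partial\mu=4/3. \tag{7}$$

## 3. Results near the Takens–Bogdanov point

From now on $c$ and $C$ denote positive constants. All statements refer to (3), with the higher-order terms included.

**Theorem 1.** *Let $m\ge5$. There are $\Delta,c,C>0$ such that the following hold for all sufficiently small $\epsilon>0$.*

*(a) If $\mu_h-\Delta\le\mu\le\mu_h-C\epsilon$, there is a uniformly hyperbolic invariant set in $J>0$ on which a return map is conjugate to the full shift on $N$ symbols, with $N\ge\max\{2,\ c(\mu_h-\mu)/\epsilon\}$.*

*(b) If $m>5$, these sets lie in a fixed neighborhood $V$ of the base loop. For $\mu_h+C\epsilon\le\mu\le\mu_h+\Delta$, every orbit that stays in $V$ for all $t\ge0$ converges to a TW.*

Near the base loop, the homoclinic line is thus exactly the edge of the chaotic sector. The next result shows that the sector also contains attracting chaos. A *strange attractor* means a compact invariant set of a return map whose basin has nonempty interior, and which contains a dense orbit with a positive Lyapunov exponent.

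**Theorem 2.** *Let $m\ge5$, and let $I\subset[\mu_h-\Delta,\mu_h)$ be a compact interval. There is $C_I$ such that, for all sufficiently small $\epsilon>0$, every point of $I$ is within $C_I\epsilon$ of a value $\mu_t$ with the following property. At $\mu_t$ a dissipative saddle MW has a quadratic homoclinic tangency, which unfolds generically with $\mu$.*

*Every neighborhood of $\mu_t$ contains a set of $\mu$ of positive Lebesgue measure for which there is a strange attractor. It also contains an interval in which, for a residual set of $\mu$, infinitely many stable MW coexist.*

For $m<5$ there is no MW homoclinic line at the TB point, and RK found that their region of chaos detaches from that point. Chaos is nevertheless present.

**Theorem 3.** *There are $m_c<5$ and a compact interval $I$ of positive length such that, for $m_c<m\le5$ and sufficiently small $\epsilon>0$, there is a horseshoe with at least $c/\epsilon$ symbols for every $\mu\in I$. The conclusions of Theorem 2 also hold on $I$.*

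Finally, we determine where the primary, single-loop MW lose stability.

**Theorem 4.** *Let $m\ge5$ and let $\epsilon>0$ be small. The single-loop MW are stable for $\mu_h-\Delta\le\mu<\mu_{\rm pd}$, and undergo a supercritical period-doubling at*

$$\mu_{\rm pd}=\mu_h-\frac{15(3m-5)/m^2}{2\log(1/\epsilon)+\iota\log\log(1/\epsilon)+O(1)}, \tag{8}$$

*where $\iota=1$ if $m>5$ and $\iota=2$ if $m=5$.*

## 4. Analysis near the homoclinic loop

We fix $m_0\ge5$ and keep $(m,\mu,\epsilon)$ close to $(m_0,\mu_h(m_0),0)$. We write $C^k$ for a finite order of smoothness that can be chosen as large as we wish. The finitely many derivatives lost along the way are absorbed in this choice.

### Local coordinates

We use a version of Fenichel's normal form [6,7].

**Lemma 1.** *Near the saddle of the base loop there are coordinates $(x,y,z)$, jointly $C^k$ in the variables and parameters, in which, after a change of time,*

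$$x'=x,\qquad y'=-y+\epsilon y\,g(x,y,z),\qquad z'=\epsilon z\,[-\alpha(z)+xy\,G(x,y,z)] \tag{9}$$

*for $|x|,|y|\le1$. Here $z=J(1+O(\epsilon))$ and $\alpha=2(u_s-1)/\lambda+O(\epsilon)$. When $\epsilon=0$, the product $xy$ is a positive constant multiple of $H$.*

*Proof.* At $\epsilon=0$, the Morse lemma with parameter $J$ gives $H=xy$. The curve of saddles is normally hyperbolic. By [6] it persists as a slow manifold, whose stable and unstable manifolds and their invariant fibrations are $C^k$ in all variables and parameters.

Changes of $x$ and $y$ of size $O(\epsilon)$ move these two manifolds to $x=0$ and $y=0$. Dividing the vector field by $\dot x/x>0$ gives the first equation. The second follows because $xy$ is conserved when $\epsilon=0$.

For the time-changed field, let $\pi_s(y,J)$ and $\pi_u(x,J)$ be the values of $J$ at the base points of the stable and unstable fibers. Put $z=\pi_s+\pi_u-J$. Then $z=J$ when $\epsilon=0$, and $z=0$ on the invariant surface $J=0$. On $xy=0$, the derivative $z'$ depends on $z$ alone. This gives the third equation, and $\dot J=2QJ$ gives the value of $\alpha$. Finally, we rescale $x$ and $y$ by a constant. ∎

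We orient the axes so that the loop leaves through $\Sigma^{\rm out}=\{x=1\}$ and returns through $\Sigma^{\rm in}=\{y=1\}$. On both sections we use the coordinates $(h,z)$, with $h=xy$.

### The global map

The map $\mathcal G:\Sigma^{\rm out}\to\Sigma^{\rm in}$ is $C^k$, is the identity when $\epsilon=0$, and preserves $z=0$. It therefore has the form

$$\bar h=h+\epsilon[\Theta(z)+O(h)],\qquad \bar z=z\exp\{\epsilon[\hat b(z)+O(h)]\}.$$

By Melnikov's formula for slowly varying oscillators [8], $\Theta$ is a positive constant multiple of $\lambda F$, up to $O(\epsilon)$. By (7) and $\partial_Ju_s<0$, it has a simple zero $z_*$ with $\Theta'(z_*)<0$. We define

$$\theta=-\Theta'(z_*),\qquad a=\alpha(z_*),\qquad b=\hat b(z_*),$$

which are $C^k$ functions of the parameters.

At the base loop $\alpha$ vanishes. There $b$ is the whole first-order change in $\log J$, namely $b=2\int(1-u)\,dt=8d/\lambda>0$. For $m=m_0$, equation (7) gives

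$$a=\frac{8(\mu_h-\mu)}{3\lambda(2+u_0)}+O\big((\mu-\mu_h)^2+\epsilon\big),\qquad b=\frac{8d}{\lambda}+O(|\mu-\mu_h|+\epsilon), \tag{10}$$

with $d,\lambda,u_0$ evaluated at the base loop. In particular $\partial a/\partial\mu<0$.

We call the parameters *admissible* if

$$C_0\epsilon\le a\le\bar a,\qquad z_*\ge a/10, \tag{11}$$

where $\bar a$ is small and $C_0$ is large. For $m=m_0>5$ the last inequality is automatic. For $m=m_0=5$, equation (6) gives $u_0=u_s-1+O((u_s-1)^2)$ on $F=0$. Hence $z_*=a/(2\sqrt2)+O(a^2+\epsilon)$, and the inequality again holds. So the whole range in Theorem 1(a) is admissible, for suitable $\Delta$ and $C$.

Whenever $z_*>0$ we put $\zeta=\log(z/z_*)$. The global map becomes

$$\bar h=h-\epsilon\big[\theta z_*\zeta\,(1+O(\zeta))+O(h)\big],\qquad \bar\zeta=\zeta+\epsilon\big[b+O(\zeta,h)\big]. \tag{12}$$

Here $O(\zeta,h)$ means $\zeta f_1+hf_2$, with $f_1,f_2$ bounded in $C^k$ as functions of $(h,\zeta,\mu)$. The bounds are uniform as $z_*\to0$, because no step divides by $z_*$. Below we regard $\alpha$ as a function of $\zeta$, so that $\alpha=a+O(\zeta)$.

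### The local map

An orbit entering at $(h,\zeta)\in\Sigma^{\rm in}$ with $h>0$ reaches $\Sigma^{\rm out}$ after time $\tau=\log(1/h)$. We write $(h^+,\zeta^+)=\mathcal L(h,\zeta)$ for its exit point.

**Lemma 2.** *(a) There is $\chi_0>0$ such that, for small $h,\zeta$ and $\epsilon\tau\le\chi_0$,*

$$h^+=h\,(1+O(\epsilon\tau)),\qquad \zeta^+=\zeta-\epsilon\tau\,[a+O(\zeta,h,\epsilon\tau)]. \tag{13}$$

*The coefficient functions are bounded in $C^k$ with respect to $(\log h,\zeta,\mu)$.*

*(b) Let the parameters be admissible, and let $\ell=c_0a$ with $c_0$ small and fixed. If $\zeta,\zeta^+\in[-2\ell,2\ell]$ and $\zeta-\zeta^+\ge\ell/4$, there is a passage from $(h,\zeta)$ to $(h^+,\zeta^+)$ with $(h,h^+)=S(\zeta,\zeta^+,\mu)$. For small $\epsilon$,*

$$\|S\|_{C^k}\le\gamma^3,\qquad \gamma=e^{-c_1/\epsilon},$$

*where $c_1>0$ is a constant.*

*Proof.* Put $\chi=\epsilon\tau$, use the rescaled time $s\in[0,1]$, and write $xy=he^\varphi$. Then $x=e^{-\tau(1-s)}$, $y=e^{\varphi-\tau s}$, and

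$$\frac{d\varphi}{ds}=\chi g,\qquad \frac{d\zeta}{ds}=\chi\,(-\alpha+he^\varphi G),\qquad \varphi(0)=0.$$

Treat $\chi,h,\tau$ as independent parameters. The $\tau$-derivatives of $x$ and $y$ are bounded, so the right-hand sides are bounded in $C^k$ uniformly in $\tau\ge1$. Smooth dependence on parameters gives

$$\varphi(1)=O(\chi),\qquad \zeta^+=\Phi_\chi(\zeta)+O(\chi h),$$

where $\Phi$ is the flow of $-\alpha$. This proves (a).

For (b), choose $c_0\le\chi_0/10$ so that $a/2\le\alpha\le2a$ for $|\zeta|\le3\ell$. The equation $\zeta^+=\Phi_\chi(\zeta)$ has a solution $\chi\in[c_0/8,8c_0]$, and there $|\partial_\chi\Phi|\ge a/2\ge\epsilon$. Since $h=e^{-\chi/\epsilon}$, the term $O(\chi h)$ and its derivatives are exponentially small in $1/\epsilon$.

The implicit function theorem therefore gives $\chi(\zeta,\zeta^+,\mu)\ge c_0/10$, with derivatives bounded by powers of $1/\epsilon$. The bound on $h=e^{-\chi/\epsilon}$ and $h^+=he^{\varphi(1)}$ follows. ∎

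The passages in (b) are the slides.

### Two scalings

Fix admissible parameters, with $\mu=\mu_0$. We parametrize nearby $\mu$ by $\rho\in[-1,1]$ through

$$a(\mu)=a(\mu_0)-\rho\,a(\mu_0)^2/b(\mu_0).$$

We put $h=\sigma X$ on both sections. On $\Sigma^{\rm out}$ we put $\zeta=\ell Y$, and on $\Sigma^{\rm in}$ we put $\zeta=\ell Y+\epsilon b(\mu)$. We need two choices of the constants, all evaluated at $\mu_0$:

| | $\ell$ | $\sigma$ | $\eta$ | $f(X,\rho)$ |
|---|---|---|---|---|
| Scaling I | $c_0a$ | $\theta z_*\ell^2/b$ | $\epsilon b/\ell$ | $1$ |
| Scaling II | $(a\sigma/\theta z_*)^{1/2}$ | $e^{-b/a}$ | $\epsilon a/\ell$ | $\log X+\rho$ |

**Lemma 3.** *Let $\eta\le3$ and $\delta=a\log^2a$. In either scaling,*

$$\begin{aligned}\mathcal G(X,Y)&=\big(X-\eta(Y+R_1),\ \ Y+\eta R_2\big),\\ \mathcal L(X,Y)&=\big(X(1+\eta R_3),\ \ Y+\eta(f+R_4)\big).\end{aligned} \tag{14}$$

*On bounded sets, $R_1$ and $R_2$ are $O(\delta)$ in $C^k$ with respect to $(X,Y,\rho)$. On bounded sets with $X\ge c\eta$, the functions $R_3,R_4$ and their derivatives in $(\log X,Y,\rho)$ are $O(\delta(1+\log^2X))$. For small $\eta$, the inverse maps have the same form with $-\eta$ in place of $\eta$.*

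*Proof.* Put $\beta=b$ in scaling I and $\beta=a$ in scaling II. In both cases

$$\eta=\epsilon\beta/\ell=\epsilon\theta z_*\ell/\sigma.$$

Now substitute in (12) and (13), with $\tau=\log(1/\sigma)-\log X$. The error terms in (12) contribute $O((\ell+\sigma)/\beta)$ to $R_1,R_2$. Those in (13) contribute $O((\ell+\sigma)\tau^2/\beta^2)$ to $R_3,R_4$. Varying $\rho$ changes $\theta z_*$ by a relative amount $O(a)$, by (11), and changes $b$ by $O(a^2)$.

The remaining increment of $Y$ in $\mathcal L$ is $\eta(b-a\tau)/\beta$. The factor $(b-a\tau)/\beta$ equals $1+O(a\tau)$ in scaling I. In scaling II it equals $\log X+\rho+O(a(1+|\log X|))$.

In scaling I we have $\ell=c_0a$ and $ca^3\le\sigma\le Ca^2$. In scaling II both $\ell$ and $\sigma$ are exponentially small in $1/a$. The stated bounds follow, and so does the condition $\epsilon\tau\le\chi_0$.

For small $\eta$, the map $\mathcal G$ is $C^k$-close to the identity. So is $\mathcal L$ in the variables $(\log X,Y)$, with displacement $O(\eta(1+\log^2X))$. Inverting gives the last assertion. ∎

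### Many loops

For small $\eta$, the maps (14) discretize the system

$$\dot X=-Y,\qquad \dot Y=f(X,\rho),\qquad (X,Y)(0)=(0,-p),\quad p>0. \tag{15}$$

Our orbits start on the singular line $X=0$, so convergence needs a proof.

**Lemma 4.** *Suppose that the solution of (15) has $X>0$ on $(0,T]$ for all $(p,\rho)$ in a compact rectangle. Start from $(\eta^2s,-p)\in\Sigma^{\rm out}$ with $|s|\le1$, and let $(X_j,Y_j)$ be the $j$th arrival at $\Sigma^{\rm in}$. As $\delta,\eta\to0$,*

$$(X_j,Y_j)-(X,Y)(j\eta)\to0$$

*in $C^k$ with respect to $(p,\rho,s)$, uniformly for $j\eta\le T$. Moreover $X_j\ge cj\eta$.*

*Likewise, the $j$th arrival at $\Sigma^{\rm out}$ of the backward orbit of $(\eta^2s,p)\in\Sigma^{\rm in}$ approaches $(X,-Y)(j\eta)$.*

*Proof.* Put $t_j=j\eta$, $U_j=X_j/t_j$ and $Y_0=-p$. Summing (14) gives

$$U_j=-\frac1j\sum_{i=0}^{j-1}(Y_i+r_i),\qquad Y_j=-p+\eta\sum_{i=1}^{j-1}f(t_iU_i,\rho)+\eta\sum_{i=0}^{j-1}r_i'. \tag{16}$$

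Here $r_0=R_1-\eta s$ and $r_0'=R_2$. For $i\ge1$,

$$r_i=R_1-X_iR_3+\eta(f+R_4),\qquad r_i'=R_2+R_4.$$

Suppose that the $U_i$ stay in a compact subset of $(0,\infty)$ and the $Y_i$ stay bounded. Then

$$r_i=O(\delta+\eta\log^2\eta),\qquad r_i'=O(\delta(1+\log^2t_i))\quad(i\ge1),$$

together with their derivatives in $(U_i,Y_i,\rho)$. The derivatives of $f(tU,\rho)$ in $(U,\rho)$ are bounded uniformly in $t$. The sum $\eta\sum(1+\log^2t_i)$ is also bounded.

The solution of (15), with $U=X/t$, satisfies (16) with integrals in place of sums and without remainders. The quadrature errors are $O(\eta|\log\eta|)$. Let $e_j$ be the largest error in $U_i$, and $e_j'$ the largest error in $Y_i$, for $i\le j$. Then

$$e_j\le o(1)+e'_{j-1},\qquad e'_j\le o(1)+C\eta\sum_{i<j}e_i.$$

Gronwall's inequality gives $e_j,e_j'=o(1)$. Since $U(t)$ is continuous and positive on $[0,T]$, induction on $j$ justifies the supposition made above.

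Next apply a derivative of order $n\le k+1$ to (16), assuming that those of lower order are bounded. Let $\mathsf u_j$ and $\mathsf y_j$ be the largest absolute values of this derivative of $U_i$ and $Y_i$ for $i\le j$. We obtain

$$\mathsf u_j\le C+C\mathsf y_{j-1}+o(1)\,\mathsf u_{j-1},\qquad \mathsf y_j\le C+C\eta\sum_{1\le i<j}(1+\log^2t_i)(\mathsf u_i+\mathsf y_i).$$

Gronwall's inequality bounds both. Uniform convergence together with $C^{k+1}$ bounds gives $C^k$ convergence.

The backward statement follows from the last part of Lemma 3, on replacing $Y$ by $-Y$. ∎

## 5. Analysis of the return map

### Horseshoes: proof of Theorem 1(a)

We use scaling I. Both $\delta$ and $\eta=\epsilon b/(c_0a)$ are small for admissible parameters. The solution of (15) is $X=pt-\frac12t^2$, $Y=t-p$, and Lemma 4 applies with $0.9\le p\le1.6$ and $T=3/2$.

Let $j$ be an integer with $1\le j\eta\le3/2$. Follow $(\eta^2s,-p)\in\Sigma^{\rm out}$ forward for $j$ loops and one further local passage. This last passage is $O(\eta)$-close to the identity in $C^k$, because $X$ is bounded away from zero there. Follow $(\eta^2s',q)\in\Sigma^{\rm in}$ backward for $j$ loops. The equations for the two endpoints to coincide are $C^k$-close to

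$$pt-\tfrac12t^2=qt-\tfrac12t^2,\qquad t-p=q-t,\qquad t=j\eta.$$

These have the unique nondegenerate solution $p=q=t$.

Hence, for any $|h|,|h'|\le\sigma\eta^2$, there is an excursion of $2j$ loops from $(h,\zeta_j^-)\in\Sigma^{\rm out}$ to $(h',\zeta_j^+)\in\Sigma^{\rm in}$, with

$$\zeta_j^\pm(h,h',\mu)=\pm\ell\,(j\eta+o(1)).$$

By (11), $\sigma$, $\eta$ and $a$ are bounded below by powers of $\epsilon$. The derivatives of $\zeta_j^\pm$ are therefore bounded by powers of $1/\epsilon$. We call such bounds *polynomial*.

We now attach a slide to the excursion. Let

$$\mathcal R=\{|h|\le\gamma,\ -2\ell\le\zeta\le\ell/2\}\subset\Sigma^{\rm out}.$$

Given $h$ and $\zeta_1$ in these ranges, solve

$$(h',h_1)=S\big(\zeta_j^+(h,h',\mu),\zeta_1,\mu\big)$$

for $(h',h_1)$. This is a contraction by Lemma 2(b). Putting $\zeta=\zeta_j^-(h,h',\mu)$ gives an orbit from $(h,\zeta)\in\mathcal R$ to $(h_1,\zeta_1)\in\mathcal R$, in the cross form

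$$\zeta=\mathsf F_j(h,\zeta_1,\mu),\qquad h_1=\mathsf G_j(h,\zeta_1,\mu). \tag{17}$$

The functions $\mathsf G_j$ and $\partial_{\zeta_1}\mathsf F_j$ are $O(\gamma^2)$ in $C^k$. The other derivatives of $\mathsf F_j$ are polynomially bounded. In the coordinates $(\hat h,\zeta)$, with $\hat h=h/\gamma$, all four first derivatives of (17) with respect to the phase variables are therefore at most $\gamma^{1/2}$.

For any sequence $(j_i)_{i\in\mathbb Z}$ of allowed integers, the system

$$\zeta_i=\mathsf F_{j_i}(h_i,\zeta_{i+1},\mu),\qquad h_{i+1}=\mathsf G_{j_i}(h_i,\zeta_{i+1},\mu) \tag{18}$$

is a contraction in the supremum norm, and so has a unique solution. The dependence of $(h_0,\zeta_0)$ on $j_i$ decays exponentially with $|i|$, so this coding is continuous. It is injective because the intermediate loops have $h\ge c\sigma\eta\gg\gamma$, so that $2j_i$ is the number of loops between successive visits to $\mathcal R$.

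Tangent vectors satisfy

$$|d\zeta|,\ |d\hat h_1|\le\gamma^{1/2}\big(|d\hat h|+|d\zeta_1|\big).$$

The cone $|d\hat h|\le|d\zeta|$ is thus forward invariant, and is expanded by a factor of at least $c\gamma^{-1/2}$. The complementary cone is invariant and expanded in backward time. The invariant set is therefore uniformly hyperbolic.

There are at least $1/(2\eta)-1$ allowed values of $j$. With (10), this proves Theorem 1(a). ∎

### The other side of the line: proof of Theorem 1(b)

Take $V$ so small that $|h|$ and $|\zeta|$ are small on its orbits. It contains the horseshoes once $\Delta$ is small, since on them $h=O(\sigma)$ and $\zeta=O(\ell)$.

In the range of Theorem 1(b) we may assume $a\le-\epsilon$. Since $m>5$, $\alpha$ decreases with $\zeta$ at a rate bounded above and below. It vanishes at the TW, where $\zeta=\zeta_{\rm TW}\le-c\epsilon$.

An orbit that stays in $V$ and makes only finitely many loops ends up in $x=0$. There $\zeta'=-\epsilon\alpha$, so it can remain in $V$ only if $\zeta=\zeta_{\rm TW}$. It then converges to the TW. It remains to exclude infinitely many loops.

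Suppose first that $\zeta\ge\zeta_{\rm TW}$ at some exit. The global map adds at least $\epsilon b/2$ to $\zeta$. In the next passage $-\alpha\ge0$ and $xy\le\bar h^{1/2}$, so at most $C\epsilon\bar h^{1/2}\log(1/\bar h)\le\epsilon b/4$ is lost. Thus $\zeta$ gains $\epsilon b/4$ on every subsequent loop, and the orbit leaves $V$.

Otherwise $\zeta<\zeta_{\rm TW}$ at every exit, and (12) gives

$$\bar h\ge h(1-C\epsilon)+c\epsilon|\zeta|\ge c\epsilon^2.$$

So (13) applies, with $\tau=\log(1/\bar h)$. Let $W(h)=h(1-\log h)$, which is concave with $W'(\bar h)=\tau$. Over one loop,

$$\zeta^+-\zeta\ge\tfrac12\epsilon b-C\epsilon\tau|\zeta|,\qquad W(h^+)-W(h)\ge c\epsilon\tau|\zeta|-C\epsilon\bar h\tau^2.$$

Choose $C'$ to cancel the terms in $\tau|\zeta|$, and take $V$ small enough that $\bar h\tau^2$ is negligible. Then $\zeta+C'W(h)$ gains $\epsilon b/4$ on every loop. This is impossible in $V$. ∎

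### Tangencies: proof of Theorem 2

**A saddle with nearly straight invariant manifolds.** Let $\mu_0\in I$, and let $\mathcal O$ be the periodic orbit given by a constant sequence in (18). It exists for all $|\rho|\le1$.

Solve (18) for $i<0$ with $\zeta_0$ prescribed. By the contraction property, the backward orbit of the resulting point converges to $\mathcal O$, and the solution has polynomially bounded derivatives. We obtain a curve

$$h=h^u(\zeta,\mu),\qquad |\zeta|\le c_0a/2,$$

in $W^u(\mathcal O)\cap\Sigma^{\rm out}$. Since $h^u$ is a value of $\mathsf G_j$, it is $O(\gamma)$ in $C^k$.

Solving for $i\ge0$ with $\hat h_0$ prescribed gives a curve $\zeta=\zeta^s(\hat h,\mu)$ in $W^s(\mathcal O)\cap\mathcal R$. We pull it back along a slide by solving $(h^s,\gamma\hat h)=S(\zeta,\zeta^s(\hat h,\mu),\mu)$. This gives a curve

$$h=h^s(\zeta,\mu),\qquad |\zeta|\le c_0a/2,$$

in $W^s(\mathcal O)\cap\Sigma^{\rm in}$, which is also $O(\gamma)$ in $C^k$.

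We now change to scaling II, whose window in $\zeta$ lies well inside this range. For $\mu_0\in I$, both $\sigma$ and $\ell$ are bounded below, and $\eta$ is comparable to $\epsilon$. The two curves therefore have the form $X=\eta^2s(Y,\rho)$, with $s\to0$ in $C^k$. Lemma 4 applies to both.

**The limit problem has a fold.** With $f=\log X+\rho$, solutions of (15) satisfy

$$\tfrac12Y^2+X(\log X+\rho-1)=\tfrac12p^2.$$

So $X$ rises to a maximum $e^{\omega-\rho}$, where $\omega>1$ is the smooth increasing function of $p$ defined by $e^{\omega-\rho}(\omega-1)=\frac12p^2$. The maximum is reached at time $e^{-\rho/2}\mathcal T(\omega)$, where

$$\mathcal T(\omega)=e^{\omega/2}\mathcal I(\omega),\qquad \mathcal I(\omega)=\int_0^1\frac{d\xi}{\sqrt{2\,[(\omega-1)(1-\xi)+\xi\log(1/\xi)]}}.$$

Differentiating under the integral and using the Cauchy–Schwarz inequality gives $(\mathcal I')^2\le\frac13\mathcal I\mathcal I''$. Hence $(\log\mathcal T)''>0$.

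As $\omega\to\infty$ we have $\mathcal T\to\infty$. As $\omega\downarrow1$, $\mathcal I$ stays finite while $\mathcal I'\to-\infty$, because $(\xi\log(1/\xi))^{-3/2}$ is not integrable at $0$. So $\mathcal T$ has a unique minimum $t_*=\mathcal T(\omega_*)$, and $\mathcal T''(\omega_*)>0$.

Put $t'=t-e^{-\rho/2}\mathcal T(\omega)$. Near the maximum of $X$,

$$X=e^{\omega-\rho}+O(t'^2),\qquad Y=\omega t'+O(t'^3).$$

The time-$t$ image of the line $X=0$ is therefore locally a graph $Y=\psi(X,\rho,t)$. At $(X,\rho,t)=(e^{\omega_*},0,t_*)$,

$$\psi=\psi_X=0,\qquad \psi_{XX}=-\omega_*e^{-2\omega_*}\mathcal T''(\omega_*)<0,\qquad \psi_\rho=\tfrac12\omega_*t_*>0,\qquad \psi_t=\omega_*>0. \tag{19}$$

The backward image of the same line is $Y=-\psi$.

**The tangency.** Follow the curve $h^u$ forward for $j$ loops and one local passage, and the curve $h^s$ backward for $j$ loops. For $j\eta$ near $t_*$, both images are graphs over a fixed interval around $X=e^{\omega_*}$ in $\Sigma^{\rm out}$. By Lemma 4, their difference $\Psi_j(X,\rho)$ is $C^3$-close to $2\psi(X,\rho,j\eta)$.

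By (19), $\Psi_j$ has a nondegenerate maximum in $X$, whose value $\kappa_j(\rho)$ satisfies $\kappa_j'\ge c$ near $\rho=0$. Also, $\kappa_j(0)$ changes sign as $j\eta$ crosses a small fixed interval around $t_*$.

One additional loop moves each graph by $O(\eta)$, so $|\kappa_{j+1}(0)-\kappa_j(0)|\le C\eta$. Some $j$ therefore has $|\kappa_j(0)|\le C\eta$, and this $\kappa_j$ vanishes at some $|\rho|\le C\eta$.

At that value $W^u(\mathcal O)$ and $W^s(\mathcal O)$ have a quadratic tangency. It unfolds generically because $\kappa_j'\ne0$. The corresponding $\mu_t$ satisfies $|\mu_t-\mu_0|\le C_I\epsilon$. The saddle $\mathcal O$ is dissipative by (4).

**The attractors.** We use two published results. Suppose that a $C^\infty$ family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of a saddle that is dissipative and sufficiently smoothly linearizable. Then every neighborhood of the tangency parameter contains:

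- a set of positive measure with strange attractors (Mora and Viana [9]);
- an interval with a residual subset on which there are infinitely many sinks (Newhouse [10]; see [11, Ch. 6]).

Both results are local to the saddle and its homoclinic orbits, so they apply to Poincaré maps. The flow (3) is $C^\infty$, and the tangency conditions do not depend on our choice of $C^k$ coordinates.

It remains to check linearizability. The unstable multiplier of $\mathcal O$ satisfies $\log|\Lambda_u|\ge c/\epsilon$, and the period is $O(\epsilon^{-1}\log(1/\epsilon))$. By (4), the ratio $\log|\Lambda_s|/\log|\Lambda_u|$ is strictly less than $-1$ and tends to $-1$ as $\epsilon\to0$. For small $\epsilon$ there are therefore no resonances up to any prescribed order. Sternberg's theorem [12] gives the linearization, since the order it requires stays bounded when this ratio is near $-1$. ∎

### Beyond $D/M=1/5$: proof of Theorem 3

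The proofs of Theorems 1(a) and 2 used only (11) and the closeness of $m$ to $m_0$. Take $m_0=5$ and a compact interval $I\subset(\mu_h-\Delta,\mu_h)$. At $m=5$, $\epsilon=0$, the strict inequalities $0<a<\bar a$ and $z_*>a/10$ hold on $I$. By continuity, (11) holds on $I$ for all $m$ near $5$ and all small $\epsilon$, with $a$ bounded below. Both proofs therefore apply. ∎

### Period-doubling: proof of Theorem 4

In scaling II,

$$\eta=\epsilon\,(a\theta z_*)^{1/2}e^{b/(2a)}. \tag{20}$$

For admissible parameters this increases with $\mu$, from $O(\epsilon)$ at $\mu_h-\Delta$ to values larger than $3$. For $\eta\le3$, Lemma 3 shows that the loop map $\mathcal P=\mathcal L\circ\mathcal G$ satisfies

$$(\mathcal P-\mathrm{id})/\eta=\big(-Y,\ \log(X-\eta Y)+\rho\big)+O(\delta)$$

in $C^k$ near $(1,0)$. There is thus a locally unique fixed point near $(e^{-\rho},0)$, which is the single-loop MW.

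The trace and determinant of $D\mathcal P$ at this point satisfy

$$1-\operatorname{tr}+\det=\eta^2(e^\rho+O(\delta))>0,\qquad 1+\operatorname{tr}+\det=4-\eta^2e^\rho+O(\delta),$$

with the errors in $C^1$ with respect to $\rho$. By (4), $0<\det<1$. The MW are therefore stable until the second expression vanishes. This happens once, transversally, at $\eta=2+O(\delta)$, where one multiplier passes through $-1$.

Without the $O(\delta)$ terms, $\mathcal P$ is equivalent to the recurrence

$$X_{n+1}-2X_n+X_{n-1}=-\eta^2(\log X_n+\rho).$$

Its two-cycles are $X=e^{-\rho\pm s}$, with

$$\eta^2e^\rho=\frac{4\sinh s}{s}=4+\tfrac23s^2+\cdots.$$

At the bifurcation, $D\mathcal P+\mathrm{id}$ has a one-dimensional kernel. By Lyapunov–Schmidt reduction, the nonzero coefficient of $s^2$ keeps its sign under $C^4$-small perturbations. The two-cycles of the full map thus lie on the unstable side. Its other multiplier is $-\det\in(-1,0)$, so the bifurcation is supercritical.

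Putting $\eta=2+O(\delta)$ in (20) gives

$$b/a=2\log(1/\epsilon)+\log\big(1/(az_*)\big)+O(1).$$

Hence $a$ is comparable to $1/\log(1/\epsilon)$. The quantity $z_*$ is comparable to $1$ if $m>5$, and to $a$ if $m=5$. Finally, (10) gives

$$\frac ba=\frac{3d(2+u_0)}{\mu_h-\mu}+O(1),\qquad 3d(2+u_0)=\frac{15(3m-5)}{m^2}.$$

Equation (8) follows. ∎

## 6. Discussion

RK proposed that the TB bifurcation with $O(2)$ symmetry produces chaos at onset. Theorems 1 and 2 prove this for the whole range $0<D/M\le1/5$, both for the cubic normal form and for any smooth system with that normal form. They also change the picture in three ways.

First, the chaotic region is not exponentially thin. Orbits must come exponentially close to a separatrix in order to slide, so the horseshoes are thin in *phase* space. But an excursion that ends on the separatrix is found by adjusting its starting point and its number of loops, and no parameter has to be tuned.

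Second, the period-doubling line and the homoclinic line have the same tangent at the TB point, but (8) shows that their slopes differ by order $1/\log(1/\epsilon)$. At any computationally accessible $\epsilon$ they should appear well separated, as they do in the results of RK.

Third, $D/M=1/5$ marks a change in the way the primary MW branch ends, but it is not the boundary of chaos. The sets in Theorem 3 exist alongside the branches described by DK.

The mechanism has precedents. Horseshoes made of orbits that follow an unstable slow manifold for variable times go back to the forced van der Pol oscillator [13]. The closest analogue that we know is Terman's analysis of the transition between bursting and spiking [14,15], where shifts on growing numbers of symbols appear. There the fast subsystem is strongly dissipative, whereas ours is conservative.

Orbits that combine several fast loops with slow segments also occur in the theory of multi-bump homoclinic orbits [16]. The logarithmic recurrence of section 5 is a relative of the separatrix map [17], and the cross-form construction of hyperbolic sets is due to Shil'nikov [18]. The new steps here are to identify these orbits in the TB problem, to control arbitrarily many loops up to the separatrix (Lemma 4), and to obtain tangencies from the convexity of $\log\mathcal T$.

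Some questions remain open. We have not determined the largest possible $\Delta$ or the smallest possible $m_c$. In particular, we say nothing about $D/M=1/3$, which arises in [2]. The attractors of Theorem 2 are those created near a tangency. They coexist with the stable primary MW and may have very small basins. We have not proved that the larger attractors computed by RK at finite $\epsilon$ are strange. Finally, the TW near the base loop has real eigenvalues, so the chaos constructed here is distinct from the saddle-focus chaos that RK observed farther from the TB point.
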